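\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The threshold for Poisson genericity\\ of Champernowne-type sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of base-$b$ digits is Poisson generic, in the sense of Rudnick, if for every $\lambda>0$ the number of occurrences of a random word of length $k$ among its first $\lambda b^k$ positions is asymptotically Poisson with mean $\lambda$.
We decide this property for the concatenation of the integers $\lfloor f(n)\rfloor$, in every base and for every Hardy field function $f$ that tends to infinity no faster than $n^{1+o(1)}$.
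The concatenation is Poisson generic if and only if $f(n)/(n\ln n)$ tends to infinity.
So writing the integers $\lfloor n\ln^2 n\rfloor$ one after another gives a Poisson generic number.
At the threshold the limit is an explicit mixture of Poisson laws.
Both ends of the range are sharp. For every increasing sequence of integers, the Poisson process law requires growth faster than $n\ln n$, and the concatenation of the integers $\lfloor n^c\rfloor$ is not Poisson generic for any rational $c>1$.
The Copeland--Erd\H os constant is not Poisson generic either.
\end{abstract}

\section{Introduction and Statement of Results}

Borel normality prescribes how often a fixed word appears in a long initial segment of a sequence of digits.
Poisson genericity concerns words so long that each is expected to appear a bounded number of times.
The notion is due to Zeev Rudnick, who modelled it on his theorem with Zaharescu on dilates of lacunary sequences~\cite{RZ}, and who raised the problem of exhibiting a number that has it; see~\cite{ABM,BS,Weiss}.

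The classical examples of normal numbers are concatenations: of all positive integers~\cite{Ch}, of the squares~\cite{Be}, of the primes~\cite{CE}, and of the values of polynomials and of real powers~\cite{DE,NS}.
Here we show that the same recipe produces Poisson generic numbers, and for regular sequences of nearly linear growth we determine exactly when it does.

Fix an integer $b\ge2$ and let $\Omega=\{0,\dots,b-1\}$. Positions in a sequence $x\in\Omega^{\mathbb N}$ are counted from~$1$, and $x[p]$ is the digit at position $p$.
A word $w\in\Omega^k$ occurs at position $p$ if $w=x[p]\cdots x[p+k-1]$.
It has a \emph{border} of length $j$ if its first $j$ digits and its last $j$ digits form the same word.
We record the occurrences of $w$ in the measure
\[
M_k^w(I)=\#\{p: w \text{ occurs in $x$ at position } p,\ p/b^k\in I\},\qquad I\subset(0,\infty).
\]
When $w$ is chosen uniformly from $\Omega^k$ this is a point process on $(0,\infty)$.
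Let $Z^\lambda_{i,k}(x)$ be the proportion of the words $w\in\Omega^k$ with $M_k^w((0,\lambda])=i$.

\begin{definition}
The sequence $x$ is \emph{$\lambda$-Poisson generic} if $Z^\lambda_{i,k}(x)\to e^{-\lambda}\lambda^i/i!$ as $k\to\infty$, for each $i\ge0$.
It is \emph{Poisson generic} if this holds for every $\lambda>0$.
We call it \emph{strongly Poisson generic} if $M_k^w$ converges in distribution to the Poisson process of intensity~$1$.
\end{definition}

The strong property implies the other two, because $M_k^w((0,\alpha])$ has mean at most $\alpha$.
Peres and Weiss proved that almost every sequence has it~\cite{Weiss}, \cite[Theorem~1]{ABM}.
Computable Poisson generic sequences are obtained in~\cite{ABM,BJKM} by making that theorem effective.
Becher and Sac Himelfarb~\cite{BS} assemble pieces of a de Bruijn sequence into a sequence that is $\lambda$-Poisson generic for one prescribed $\lambda$, with $\lambda\le\ln2$ when $b=2$, and they explain why their method cannot reach all $\lambda$ at once.
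Champernowne's sequence is known to fail. Weiss showed that it is not $1$-Poisson generic (see~\cite{BS}), and Pirsic and Stockinger~\cite{PS} showed that its shifts do not have Poissonian pair correlations.

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. We assume that it contains the real constants and the identity.
The basic example consists of the functions built from these by arithmetic operations, $\exp$ and $\ln$~\cite{Hardy}.
Every member of a Hardy field is eventually monotone, so it has a limit in $[-\infty,\infty]$.

\begin{definition}
A function $f$ is \emph{admissible} if it belongs to a Hardy field, tends to infinity, and satisfies $f(t)\le t^{1+o(1)}$.
We write $x_f$ for the concatenation of the base-$b$ expansions of $a_n=\lfloor f(n)\rfloor$, $n\ge n_0$, and we put
\[
\kappa=\kappa(f)=\lim_{t\to\infty}\frac{f(t)}{t\ln t}\in[0,\infty].
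\]
\end{definition}

The limit exists by l'H\^opital's rule, since $t\,(f(t)/t)'$ lies in the field. The choice of $n_0$ affects none of our statements.

To describe what happens when $0<\kappa<\infty$ we need a random intensity.
Let $\xi_1,\xi_2,\dots$ and $\eta_1,\eta_2,\dots$ be independent uniform digits, and let $\Theta_j$ be the indicator of the event $\xi_1\cdots\xi_j=\eta_j\cdots\eta_1$.
These indicators model the borders of a long random word. With $\tau=1/(\kappa\ln b)$, set
\[
\rho(t)=\begin{cases}1&\text{if } t\ge\tau/b,\\ b^j\,\Theta_j&\text{if }\tau b^{-j-1}\le t<\tau b^{-j},\ j\ge1.\end{cases}
\]
For $\kappa=\infty$ set $\rho=1$. Our main result gives the limit law for every admissible function.

\begin{theorem}\label{thm:main}
Let $b\ge2$ and let $f$ be admissible.
\begin{enumerate}[\rm(a)]
\item If $\kappa=\infty$, then $x_f$ is strongly Poisson generic.
\item If $0<\kappa<\infty$, then $M_k^w$ converges in distribution to the Poisson process with random intensity $\rho$. For every $\lambda>0$ and $i\ge0$,
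\[
\lim_{k\to\infty}Z^\lambda_{i,k}(x_f)=\E\Big(e^{-\Lambda}\frac{\Lambda^i}{i!}\Big),\qquad\text{where }\Lambda=\int_0^\lambda\rho(t)\,dt,
\]
and for $i=0$ this limit is strictly larger than $e^{-\lambda}$.
\item If $\kappa=0$, then $Z^\lambda_{0,k}(x_f)\to1$ for every $\lambda>0$.
\end{enumerate}
\end{theorem}

Thus $x_f$ is $\lambda$-Poisson generic either for every $\lambda$ or for none. For instance, the decimal
\[
0.\,3\;7\;12\;19\;26\;34\;43\;53\;63\;74\;85\;97\;110\;122\;136\ldots
\]
formed from the integers $\lfloor n\ln^2n\rfloor$ is Poisson generic.
So is the one formed from $\lfloor n\ln n\,\ln\ln n\rfloor$, while the one formed from $\lfloor n\ln n\rfloor$ is not.
All three are normal, by the theorem of Copeland and Erd\H os~\cite{CE}.
The numbers in case (a) also obey the spacing law that Rudnick and Zaharescu proved for almost all reals.

\begin{corollary}\label{cor:gaps}
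Let $f$ be admissible with $\kappa=\infty$, and let $\gamma\in[0,1]$ have base-$b$ expansion $x_f$. Consider the points $b^p\gamma \bmod 1$, $0\le p<P$.
As $P\to\infty$, the number of them in a uniformly placed arc of length $\lambda/P$ converges in distribution to the Poisson law with mean $\lambda$.
The proportion of the gaps between neighbouring points that exceed $\lambda/P$ tends to $e^{-\lambda}$.
\end{corollary}

The idea of the proof is as follows.
Near position $b^k$ the terms $a_n$ have $k+o(k)$ digits, so a typical word of length $k$ consists of the end of one term and the beginning of the next.
Consecutive terms begin alike. Hence a word occurs when one of its rotations, completed by a few missing digits, is a term.
The rotations give about $k$ rare events, and we prove with exponential sums that they are asymptotically independent.
When the terms have fewer than $k$ digits the word must have a border, and this creates the threshold.
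Borders were already identified in~\cite{PS} as the obstruction in Champernowne's sequence, and it was suggested there to modify that sequence so as to avoid them.
Lutsko and Technau~\cite{LT} used subpolynomial growth and exponential sums to obtain Poisson statistics in a different problem, that of $(\ln n)^A$ modulo one.

The lower bound on the growth is necessary even without any regularity assumption.

\begin{theorem}\label{thm:necessary}
Let $a_1<a_2<\cdots$ be positive integers. If the concatenation of their base-$b$ expansions is strongly Poisson generic, then $a_n/(n\ln n)\to\infty$.
\end{theorem}

Our last result settles some classical cases. Part (a) includes Besicovitch's sequence of squares.
It also shows that the bound $t^{1+o(1)}$ in Theorem~\ref{thm:main} cannot be replaced by $t^{1+\delta}$ for any $\delta>0$.

\begin{theorem}\label{thm:classical}
In every base, the following sequences fail to be Poisson generic:
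\begin{enumerate}[\rm(a)]
\item the concatenation of the integers $\lfloor n^c\rfloor$, for each rational $c>1$;
\item the concatenation of the primes.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the case of $\lfloor n^c\rfloor$ with irrational $c>1$, nor that of general polynomials.
Our test for independence uses frequencies of size $b^{o(k)}$. For these sequences the frequencies would be exponentially large in $k$, which is beyond the estimates used here.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Until Section~\ref{sec:slow} we assume $\kappa>0$. Then $f(t)=t^{1+o(1)}$ and $f(t)/t\to\infty$.
We identify a word $w\in\Omega^k$ with the integer it represents, and take $w+d$ modulo $b^k$.
Parts (a) and (b) and Corollary~\ref{cor:gaps} all follow from the next statement.

\begin{proposition}\label{prop:laplace}
Let $D\ge1$, with $D=1$ if $\kappa<\infty$. Let $\psi_0,\dots,\psi_{D-1}$ be continuous non-negative functions supported in an interval $[\alpha,\lambda]\subset(0,\infty)$. Then, for $x=x_f$,
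\[
\lim_{k\to\infty}\E\exp\Big(-\sum_{d<D}\int\psi_d\,dM_k^{w+d}\Big)
=\E\exp\Big(-\sum_{d<D}\int\big(1-e^{-\psi_d(t)}\big)\rho(t)\,dt\Big).
\]
\end{proposition}

We fix these data and a large integer $B$, and write
\[
N=b^k,\qquad \ell=\lfloor\sqrt k\rfloor,\qquad \eps=B^{-2},\qquad \ee(t)=e^{2\pi it}.
\]
We first let $k\to\infty$ and afterwards $B\to\infty$.
Implied constants and rates of convergence may depend on all the fixed data, except that the constants in $O(1/B)$ and $O(k/B)$ do not depend on $B$.

\subsection{From words to terms}

Let $g$ be the inverse function of $f$, and let $F(y)=yg''(y)$.
A function $G$ is \emph{slowly varying} if $G(y')\sim G(y)$ whenever $y\to\infty$ and $y'\asymp y$.

\begin{lemma}\label{lem:hardy}
The functions $g'$ and $|F|$ are slowly varying and of size $y^{o(1)}$. Moreover $g'(y)\sim g(y)/y\to0$, and for every $\nu\ge2$,
\[
g^{(\nu)}(y)\sim c_\nu F(y)\,y^{1-\nu},\qquad c_\nu=(-1)^\nu(\nu-2)!.
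\]
\end{lemma}

\begin{proof}
Compose every member of the Hardy field of $f$ with $g$. The result is a Hardy field, because $(G\circ g)'=(G'/f')\circ g$, and it contains $g$ and the identity.
For a non-zero member $G$ of this field put $\ind G=\lim yG'(y)/G(y)$.
Integration gives $\ln|G(y)|/\ln y\to\ind G$, and shows that $G$ is slowly varying if $\ind G=0$.
If $\ind G$ is finite and non-zero, then $G'\sim(\ind G)\,G/y$, so $\ind G'=\ind G-1$.

We have $\ind g=1$. Hence $g'\sim g/y\to0$ and $\ind g'=0$. It follows that $g''\ne0$ and that $\ind g''\le-1$.
If this inequality were strict, then $g'(y)=-\int_y^\infty g''$ would decay like a power of $y$, which contradicts $\ind g'=0$.
So $\ind g''=-1$ and $\ind F=0$. By induction $\ind g^{(\nu)}=1-\nu$, and therefore $g^{(\nu+1)}\sim(1-\nu)g^{(\nu)}/y$ for all $\nu\ge2$.
\end{proof}

In particular $f'\to\infty$, so the terms $a_n$ are eventually distinct. Put
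\[
Y=f(N/k),\qquad\beta=g'(Y).
\]
Then
\begin{equation}\label{eq:scale}
Y=N^{1+o(1)},\qquad Y/N\to\kappa\ln b,\qquad \beta\sim\frac N{kY}=N^{o(1)},\qquad\beta\to0 .
\end{equation}
The digits of $a_n$ lie at positions $(1+o(1))\,n\log_bn$. Since $g(y)/y$ is slowly varying, $g(y)\sim(y/Y)(N/k)$ for $y\asymp Y$. Therefore
\begin{equation}\label{eq:position}
\text{the digits of a term }y\asymp Y\text{ lie at positions }(y/Y+o(1))\,N .
\end{equation}
For large $k$, the positions in $[\alpha N,\lambda N]$ thus belong to terms in $[\alpha Y/2,2\lambda Y]$.
Let $\LL$ be the set of the numbers of digits of the integers in that interval.
It has bounded size, and $b^L\asymp Y$ for $L\in\LL$.
By~\eqref{eq:scale}, $L-k$ tends to infinity if $\kappa=\infty$ and is bounded if $\kappa<\infty$.

We shall cut words into two parts. The permitted cuts form $B$ well separated groups,
\[
S_j=\Big\{s\in\mathbb N:\frac{(j-1)k}B+\eps k\le s\le\frac{jk}B-\eps k\Big\},\qquad S=S_1\cup\dots\cup S_B .
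\]
Consider a position that lies in the term $a_n$, and let $s$ be the number of digits of $a_n$ from that position onwards.
We call the position \emph{regular} if $s\in S$ and if $a_n$ and $a_{n+1}$ have the same number of digits, at least $k-s$, and the same first $k-s$ digits.
The word of length $k$ at a regular position consists of the last $s$ digits of $a_n$ followed by the first $k-s$ digits of $a_n$.

\begin{lemma}\label{lem:regular}
At most $(O(1/B)+o(1))N$ of the positions up to $\lambda N$ are not regular. This holds for every admissible $f$ with $f(t)=t^{1+o(1)}$, even if $\kappa=0$.
\end{lemma}

\begin{proof}
These positions lie in terms $a_n$ with $n\le2\lambda N/k$. The terms with $n<N/k^2$ occupy $O(N/k)$ positions.
Each other term has $L=k+o(k)$ digits, so it has $O(k/B)+o(k)$ positions with $s\notin S$.
If such a term has an irregular position with $s\in S$, then $(a_n,a_{n+1}]$ contains a multiple of $b^{L-k+s}$, and hence a multiple of $b^{\lfloor\eps k/2\rfloor}$.
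The terms are non-decreasing and at most $N^{1+o(1)}$, so this happens for at most $N^{1-\eps/2+o(1)}$ values of $n$.
\end{proof}

We now list the terms that could produce a given word. An \emph{index} is a quadruple $\iota=(s,L,r,d)$ of integers with
\[
s\in S,\qquad L\in\LL,\qquad 0\le r<R_L:=\max(1,b^{L-k}),\qquad 0\le d<D .
\]
Given $w\in\Omega^k$, let $v$ consist of its first $s$ digits and $u$ of its last $k-s$ digits, so that $w=vb^{k-s}+u$. The \emph{candidate} attached to $\iota$ is the integer
\begin{equation}\label{eq:candidate}
y_\iota=(u+d)\,b^{L-k+s}+r\,b^s+\big(v\bmod b^{L-k+s}\big).
\end{equation}
Say that $\iota$ \emph{fits} $w$ if the first digit of $u$ is not $0$ and, in case $L<k$, the word $w$ has a border of length $k-L$.
For fixed $s,L$ and $d=0$, the candidates of the fitting indices are exactly the $L$-digit integers that begin with $u$ and end with $v$.
Indeed, if $L\ge k$ then $r$ supplies the $L-k$ missing digits. If $L<k$ then $u$ and $v$ must overlap in $k-L$ digits, and this is the border condition.

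Let $\chi_\iota$ be $1$ if $y_\iota$ is one of the terms $a_n$, and $0$ otherwise.
Let $u^*$ be the integer formed by the first $\ell$ digits of $u$, and put
\[
t_\iota=u^*b^{L-\ell}/Y,\qquad
\varphi_\iota=\begin{cases}1-e^{-\psi_d(t_\iota)}&\text{if $\iota$ fits $w$},\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:reduction}
We have
\[
\E\exp\Big(-\sum_{d<D}\int\psi_d\,dM_k^{w+d}\Big)=\E\prod_\iota(1-\varphi_\iota\chi_\iota)+O(1/B)+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, outside an event of probability $O(1/B)+o(1)$ none of the words $w+d$ occurs at an irregular position up to $\lambda N$.
Outside a further event of probability at most $Db^{-\ell}$, these words differ from $w$ only in the last $\ell$ digits.

Discard both events. Only regular occurrences in terms with $L\in\LL$ digits then contribute to the integrals.
For the word $w+d$ they correspond bijectively to the fitting indices $\iota=(s,L,r,d)$ with $\chi_\iota=1$.
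By~\eqref{eq:position}, the position $p$ of such an occurrence satisfies $p/N=t_\iota+o(1)$.
The expected number of these occurrences is bounded and $\psi_d$ is uniformly continuous. So replacing $\psi_d(p/N)$ by $\psi_d(t_\iota)$ changes the expectation by $o(1)$.
\end{proof}

\subsection{An example}

Take $b=10$ and $f(t)=t\ln^2t$. The terms $a_{1000}=47717$ and $a_{1001}=47778$ produce the word $w=1747$:
\[
\cdots477\,\underline{17\ \ 47}\,778\cdots
\]
Here $k=4$ and $L=5$, so one digit $r$ is missing. For the cuts $s=1,2,3$ and $d=0$ the candidates have the expansions
\[
7r174,\qquad 47r17,\qquad 747r1 .
\]
The occurrence above is the one with $s=2$ and $r=7$.
Each digit of $w$ has a different weight in each of the three candidates, and this is the source of their independence.
For $k=6$ the terms are shorter than the word. The same two terms then produce $717477$, whose first and last digits are forced to agree.

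\subsection{Independence of the candidates}

We use the following derivative test.

\begin{lemma}[{Heath-Brown \cite[Theorem 1]{HB}}]\label{lem:HB}
Let $\nu\ge3$, and let $\Phi$ have $\nu$ continuous derivatives on $[0,Z]$, with $0<\mu\le|\Phi^{(\nu)}|\le C\mu$. Then, for every $\eta>0$,
\[
\sum_{1\le z\le Z}\ee(\Phi(z))\ll_{C,\nu,\eta}Z^{1+\eta}\Big(\mu^{\frac1{\nu(\nu-1)}}+Z^{-\frac1{\nu(\nu-1)}}+(Z^\nu\mu)^{-\frac2{\nu^2(\nu-1)}}\Big).
\]
\end{lemma}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:independence}
Let $\iota_1,\dots,\iota_m$ be distinct indices whose cuts lie in different groups $S_j$, except that the cuts of $\iota_1$ and $\iota_2$ may lie in the same group. Then, uniformly in the indices,
\[
\E\prod_{i=1}^m\varphi_{\iota_i}\chi_{\iota_i}=(1+o(1))\,\beta^m\,\E\prod_{i=1}^m\varphi_{\iota_i}.
\]
\end{lemma}

\begin{proof}
Write $\iota_i=(s_i,L_i,r_i,d_i)$, and let $u_i$ and $y_i$ be the corresponding quantities in~\eqref{eq:candidate}. Note that $m\le B+1$.
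A \emph{cell} is a set of words obtained by prescribing the first $\ell$ digits, the last $\ell$ digits, and the $\ell$ digits that follow each cut $s_i$.
Every $\varphi_{\iota_i}$ is constant on a cell.
Fix a cell $\mathcal C$ on which all the indices fit. On it we have $u_i\asymp b^{k-s_i}$ and $y_i\asymp Y$.
It suffices to show that a proportion $(1+o(1))\beta^m$ of the words in $\mathcal C$ have $\chi_{\iota_i}=1$ for all $i$.

An integer $y\asymp Y$ is a term exactly when $[g(y),g(y+1))$ contains an integer, that is, when the fractional part of $-g(y)$ is less than $g(y+1)-g(y)=(1+o(1))\beta$.
So we need the points $(g(y_1),\dots,g(y_m))$ modulo $1$, for $w\in\mathcal C$, to have discrepancy $o(\beta^m)$ with respect to boxes.
Let $H=\lceil\beta^{-m-1}\rceil=N^{o(1)}$.
By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT}, this discrepancy is
\[
\ll\frac1H+\sum_{\substack{h\in\mathbb Z^m\\0<\max|h_i|\le H}}\Big|\frac1{\#\mathcal C}\sum_{w\in\mathcal C}\ee(\Phi_h)\Big|,\qquad\text{where }\Phi_h=\sum_{i=1}^mh_i\,g(y_i).
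\]
Thus it is enough to find $\delta>0$ such that, for all these $h$,
\begin{equation}\label{eq:goal}
\sum_{w\in\mathcal C}\ee(\Phi_h)\ll N^{-\delta}\,\#\mathcal C .
\end{equation}
Fix $h$ and write $\Phi=\Phi_h$. From now on we consider only the indices with $h_i\ne0$, and we choose one of them.
If $h_i\neq0$ for some $i\ge3$, we choose such an $i$. Otherwise we choose one with the largest cut. Let $s$ be the chosen cut.

\medskip\noindent\emph{The variable of summation.}
Put $\ell'=\lfloor\eps k/2\rfloor$ and
\[
s'=s+\ell+\ell',\qquad Z=b^{\ell'},\qquad\sigma=b^{-\ell-\ell'} .
\]
Let $z\in[0,Z)$ be the integer formed by the digits of $w$ in places $s+\ell+1,\dots,s'$, and fix all the other digits.
None of the cuts under consideration lies in $(s,s']$. So each $y_i$ is an affine function $y_i(z)=y_i(0)+q_iz$, with
\[
q_i=b^{L_i+s_i-s'}\ \text{ if }s_i\le s,\qquad q_i=b^{s_i-s'}\ \text{ if }s_i>s'.
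\]
Put $\sigma_i=q_i/y_i(0)$. If $s_i\le s$, then
\begin{equation}\label{eq:speed}
\sigma_i\sim b^{k-s'}/u_i\asymp\sigma\,b^{s_i-s}.
\end{equation}
If $s_i>s'$, then $\sigma_i\ll b^{-s'}\le\sigma N^{-\eps}$.
In both cases $Z\sigma_i\ll b^{-\ell}$, so $y_i(z)\sim y_i(0)$ for all real $z\in[0,Z]$. By Lemma~\ref{lem:hardy}, for each fixed $\nu\ge2$,
\begin{equation}\label{eq:derivative}
\frac{d^\nu}{dz^\nu}\,g(y_i(z))=(c_\nu+o(1))\,F(Y)\,y_i(0)\,\sigma_i^\nu\qquad(0\le z\le Z).
\end{equation}

Let $\nu_0=4/\eps$. We claim that \eqref{eq:goal} follows if, for each choice of the other digits, there are $\nu\in\{\nu_0,\nu_0+1\}$ and $A$ with
\begin{equation}\label{eq:test}
|\Phi^{(\nu)}(z)|\asymp A\sigma^\nu\quad\text{on }[0,Z],\qquad N^{\eps/2}\le A\le N^{3/2}.
\end{equation}
Indeed, $Z=N^{\eps/2+o(1)}$ and $Z\sigma=N^{o(1)}$. So $\mu=A\sigma^\nu$ satisfies $\mu\le N^{-1/2+o(1)}$ and $Z^\nu\mu\ge N^{\eps/2+o(1)}$.
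Lemma~\ref{lem:HB} then gives
\[
\sum_{0\le z<Z}\ee(\Phi(z)+\vartheta z)\ll ZN^{-2\delta}
\]
for some $\delta=\delta(B)>0$, uniformly in the real number $\vartheta$.
The cell prescribes at most $\ell$ consecutive digits of $z$; this can happen when one of $h_1,h_2$ vanishes.
Such a condition says that $z$ lies in an interval modulo a power of $b$. It holds for at least $Zb^{-\ell}$ values of $z$, and its indicator is a linear combination of functions $\ee(\vartheta z)$ whose coefficients have absolute sum $O(k)$.
Imposing it therefore costs a factor $O(kb^\ell)=N^{o(1)}$. This proves the claim. We now distinguish four cases.

\medskip\noindent\emph{Case 1: the set of $i$ with $h_i\ne0$ is not $\{1,2\}$.}
Every index under consideration other than the chosen one has $|s_i-s|\ge\eps k$, and so has $\sigma_i\ll\sigma N^{-\eps}$.
By~\eqref{eq:derivative}, the chosen index dominates $\Phi^{(\nu_0)}$, and \eqref{eq:test} holds with $A=N^{1+o(1)}$.

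In the remaining cases $\Phi=h_1g(y_1)+h_2g(y_2)$ with $h_1h_2\neq0$.

\medskip\noindent\emph{Case 2: $s_1\ne s_2$.}
Say $s_2<s_1=s$. The word $u_2$ is longer than $u_1$, ends with $u_1$, and begins with a non-zero digit.
Hence $u_2>2u_1$, and \eqref{eq:speed} gives $\sigma_1/\sigma_2\ge2-o(1)$.
Put $T_i(\nu)=|h_iF(Y)|\,y_i(0)\,\sigma_i^\nu$.
When $\nu$ increases by one, the ratio $T_1(\nu)/T_2(\nu)$ is multiplied by $\sigma_1/\sigma_2$.
Since $16/9<2$, this ratio lies outside $[3/4,4/3]$ for $\nu=\nu_0$ or for $\nu=\nu_0+1$.
For that $\nu$ we get $|\Phi^{(\nu)}|\asymp\max(T_1(\nu),T_2(\nu))$, and \eqref{eq:test} holds with $A=N^{1+o(1)}$.

\medskip\noindent\emph{Case 3: $s_1=s_2$ and $L_1=L_2=L$.}
Here $L\ge k$, since for $L<k$ there is only one index with given $s$ and $L$.
By~\eqref{eq:candidate}, $\Delta=y_2-y_1$ is a constant, non-zero multiple of $b^s$, and
\[
N^\eps\le|\Delta|\ll b^{L-k+s}\ll YN^{-\eps}.
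\]
Write $\Phi=(h_1+h_2)g(y_1)+h_2\big(g(y_1+\Delta)-g(y_1)\big)$.
By Lemma~\ref{lem:hardy} and the mean value theorem, the derivatives of order $\nu_0$ of the two summands have the orders of magnitude
\[
|h_1+h_2|\,|F(Y)|\,Y\sigma^{\nu_0}\qquad\text{and}\qquad|h_2F(Y)\Delta|\,\sigma^{\nu_0}.
\]
If $h_1+h_2\ne0$ the first dominates, and \eqref{eq:test} holds with $A=N^{1+o(1)}$. Otherwise it holds with $A=|\Delta|N^{o(1)}$.

\medskip\noindent\emph{Case 4: $s_1=s_2$ and $L_1\ne L_2$.}
Say $\omega=b^{L_2-L_1}\ge2$. This number is bounded, $y_2\sim\omega y_1$, and $\sigma_1\sim\sigma_2\asymp\sigma$.
Put $|h|=|h_1|+|h_2|$. By~\eqref{eq:derivative},
\[
\Phi^{(\nu_0)}(z)=c_{\nu_0}F(Y)\,y_1(0)\,\sigma_1^{\nu_0}\big(h_1+\omega h_2+o(|h|)\big).
\]
If $|h_1+\omega h_2|\ge|h|/10$, then \eqref{eq:test} holds with $A=N^{1+o(1)}$.

Suppose instead that $|h_1+\omega h_2|<|h|/10$.
Then $|h_1+h_2|\ge|h|/10$, for otherwise we would have $|h_2|<|h|/5$ and $|h_1|<3|h|/10$.
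We prove \eqref{eq:goal} directly, using a second variable.
Let $z'\in[0,Z)$ be formed by the digits of $w$ in places $s-\ell'+1,\dots,s$.
The cell restricts neither $z$ nor $z'$, and $y_i(z,z')=y_i(z,0)+z'$. Taylor's formula gives
\[
\Phi(z,z')=\Phi(z,0)+\theta(z)z'+O(N^{-1/2}),\qquad\theta(z)=\sum_{i=1}^2h_i\,g'(y_i(z,0)).
\]
Moreover $\theta'(z)=F(Y)\sigma_1(h_1+h_2+o(|h|))$. So $\theta$ is monotone, and $|\theta'|\asymp\mu$ for a number $\mu=N^{o(1)}/Z$.
The number of integers $z\in[0,Z)$ for which $\theta(z)$ is within $Z^{-1/2}$ of an integer is therefore
\[
\ll(1+\mu Z)(1+Z^{-1/2}/\mu)=Z^{1/2}N^{o(1)}.
\]
For every other $z$, summing a geometric progression gives $\sum_{z'}\ee(\Phi(z,z'))\ll Z^{1/2}$.
The sum over $z$ and $z'$ is thus at most $Z^{3/2}N^{o(1)}$ in absolute value, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
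Let $\mathcal I_j$ be the set of indices whose cut lies in $S_j$. Put $x_\iota=\varphi_\iota\chi_\iota\in[0,1]$ and
\[
X_j=\sum_{\iota\in\mathcal I_j}x_\iota,\qquad
\widetilde X_j=1-\prod_{\iota\in\mathcal I_j}(1-x_\iota),\qquad
W_j=\sum_{\substack{\iota,\iota'\in\mathcal I_j\\\iota\ne\iota'}}x_\iota x_{\iota'},\qquad
\Lambda_j=\beta\sum_{\iota\in\mathcal I_j}\varphi_\iota .
\]
For $L\in\LL$ we have $R_L\asymp Y/N$, so $\beta R_L\asymp1/k$ with constants independent of $B$. Hence $\Lambda_j=O(1/B)$ for every word $w$.

The product in Lemma~\ref{lem:reduction} is $\prod_j(1-\widetilde X_j)$.
We have $0\le\widetilde X_j\le X_j\le\widetilde X_j+W_j$. Changing one factor at a time gives
\[
\Big|\prod_j(1-\widetilde X_j)-\prod_j(1-X_j)\Big|\le\sum_jW_j\prod_{i\ne j}(1+X_i).
\]
Lemma~\ref{lem:independence} applies to every monomial on the right. So the expectation of the right side is at most
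\[
(1+o(1))\,\E\sum_j\Lambda_j^2\prod_{i\ne j}(1+\Lambda_i)=O(1/B).
\]
The same lemma applies to every monomial in the expansion of $\prod_j(1-X_j)$, and gives
$\E\prod_j(1-X_j)=\E\prod_j(1-\Lambda_j)+o(1)$. Since $\sum_j\Lambda_j^2=O(1/B)$, we obtain
\begin{equation}\label{eq:poisson}
\E\prod_\iota(1-\varphi_\iota\chi_\iota)=\E\exp\Big(-\sum_j\Lambda_j\Big)+O(1/B)+o(1).
\end{equation}

It remains to evaluate $\sum_j\Lambda_j$.
Let $U_s$ be the integer formed by the digits of $w$ in places $s+1,\dots,s+\ell$.
Let $\theta_L$ be $1$ if $L\ge k$ or if $w$ has a border of length $k-L$, and $0$ otherwise. Then
\[
\sum_j\Lambda_j=\sum_{d<D}\sum_{L\in\LL}\theta_L\,\beta R_L\sum_{s\in S}G_{L,d}(U_s),
\]
where $G_{L,d}(U)=1-\exp(-\psi_d(Ub^{L-\ell}/Y))$ for $U\ge b^{\ell-1}$, and $G_{L,d}(U)=0$ for smaller $U$.
Each $U_s$ is uniform on $[0,b^\ell)$, and $U_s$ and $U_{s'}$ are independent when $|s-s'|\ge\ell$.
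So the sum over $s$ has variance $O(k\ell)=o(k^2)$. The mean of one summand is a Riemann sum:
\[
\E\,G_{L,d}(U_s)=\frac Y{b^L}\int_{J_L}(1-e^{-\psi_d(t)})\,dt+o(1),\qquad J_L=\Big[\frac{b^{L-1}}Y,\frac{b^L}Y\Big).
\]
The intervals $J_L$ cover $[\alpha,\lambda]$. Also $\#S=k-O(k/B)$, and by~\eqref{eq:scale},
\[
\beta R_L\,k\,Y/b^L\sim\max(1,b^{k-L}).
\]
Therefore, up to $O(1/B)$ and an error that tends to $0$ in probability,
\[
\sum_j\Lambda_j=\sum_{d<D}\sum_{L\in\LL}\theta_L\max(1,b^{k-L})\int_{J_L}(1-e^{-\psi_d(t)})\,dt .
\]
If $\kappa=\infty$, every $L\in\LL$ exceeds $k$, and the right side equals $\sum_d\int(1-e^{-\psi_d})\,dt$.
If $\kappa<\infty$, then $J_{k-j}$ tends to $[\tau b^{-j-1},\tau b^{-j})$, and only boundedly many $j$ are involved.
For large $k$ the variables $\theta_{k-j}$ with $j\geq1$ among them have the same joint law as the $\Theta_j$.
In both cases the right side converges in distribution to $\sum_d\int(1-e^{-\psi_d})\rho\,dt$.
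We combine this with \eqref{eq:poisson} and Lemma~\ref{lem:reduction}, and let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a) and (b)]
Point processes converge in distribution when their Laplace functionals converge at all continuous non-negative functions of compact support \cite[Theorem~4.11]{Ka}.
So Proposition~\ref{prop:laplace} with $D=1$ shows that $M_k^w$ converges to the Poisson process with intensity $\rho$. This proves (a).

In (b), the limit has no fixed atoms, so the counts in $(\alpha,\lambda]$ converge in distribution.
Both $M_k^w$ and its limit give $(0,\alpha]$ an expected mass of at most $\alpha$. Letting $\alpha\to0$ gives the formula for $\lim Z^\lambda_{i,k}(x_f)$.

Since $\E\rho(t)=1$, we have $\E\Lambda=\lambda$.
Each large $j$ with $\Theta_j=1$ contributes $\tau(1-1/b)$ to $\Lambda$, and any finite number of the $\Theta_j$ equal $1$ simultaneously with positive probability.
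Hence $\Lambda$ is not constant, and Jensen's inequality gives $\E e^{-\Lambda}>e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
By passing to subsequences we may assume that $P/b^{k_0}\to c\in[1,b]$, where $k_0=\lfloor\log_bP\rfloor$.
Fix a large $j$, and put $k=k_0+j$ and $D=\lfloor\lambda b^j/c\rfloor$.
Let $w$ be formed by the first $k$ digits of the left endpoint of the arc.
The number of our points in $[(w+d)b^{-k},(w+d+1)b^{-k})$ is $M_k^{w+d}((0,P/b^k])$, which has mean $O(b^{-j})$.
The arc differs from the union of these intervals, for $0\le d<D$, only within a bounded number of such intervals at its two ends.
So the two sets contain the same number of points with probability $1-O(b^{-j})$.
By Proposition~\ref{prop:laplace}, the $D$ processes $M_k^{w+d}$ converge jointly to independent Poisson processes.
As above, the count in the union therefore converges to the Poisson law with mean $Dcb^{-j}=\lambda+O(b^{-j})$. Letting $j\to\infty$ proves the first assertion.

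Let $\delta_1,\dots,\delta_P$ be the gaps. The probability that the arc is empty is $P^{-1}\sum_i\max(P\delta_i-\lambda,0)$, and it tends to $e^{-\lambda}$.
These functions of $\lambda$ are convex, so their right derivatives converge to $-e^{-\lambda}$. This is the second assertion.
\end{proof}

\subsection{On the case of slow growth}\label{sec:slow}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(c)]
We must show that only $o(N)$ words of length $k$ occur at positions up to $\lambda N$.
As in Lemma~\ref{lem:hardy}, $\ln f(t)/\ln t$ has a limit, which lies in $[0,1]$.

If the limit is less than $1$, the terms involved take $O(N^{1-\eta})$ different values for some $\eta>0$, and each has $O(k)$ digits.
Equal terms are eventually consecutive, and only $O(k)$ different words start in a run of equal terms. This gives $o(N)$ words.

If the limit is $1$, the terms involved have $n\ll N/k$. Since $\kappa=0$, they are of size $o(N)$, so they have at most $k-j_k$ digits with $j_k\to\infty$.
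A word at a regular position then has a border whose length lies in $[j_k,k)$.
The proportion of words with such a border is at most $\sum_{j\ge j_k}b^{-j}=o(1)$.
By Lemma~\ref{lem:regular}, the other positions account for at most $(O(1/B)+o(1))N$ words, and $B$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:necessary}}

We count distinct words. The argument rests on the following observation, which holds for every increasing sequence of integers.

\begin{lemma}\label{lem:prefix}
With $o(b^L/L)$ exceptions, a term with $L$ digits is followed by a term with $L$ digits that has the same first $L-\lfloor\sqrt L\rfloor$ digits.
\end{lemma}

\begin{proof}
There is at most one exception for each value of those digits, so there are at most $b^{L-\lfloor\sqrt L\rfloor}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $x$ be the concatenation, and let $Q_L$ be the number of positions occupied by terms with $L$ digits.
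If $Q_L=o(b^L)$, then $o(y/\ln y)$ terms are at most $y$, and the conclusion follows.

Suppose then that $\limsup Q_L/b^L>0$. There are infinitely many $L$ with
\[
Q_L\gg b^L\qquad\text{and}\qquad\sum_{L'<L}Q_{L'}\ll Q_L .
\]
This is clear if $Q_L/b^L$ is bounded. If it is unbounded, take the $L$ at which it reaches a new maximum.
For each such $L$, let $k$ be the least integer with $k\ge L$ and $b^k\ge Q_L$. Then $Q_L\asymp b^k$, and $k-L=O(\ln L)$ because $Q_L\le Lb^L$.
Along a subsequence there is a fixed compact interval $I\subset(0,\infty)$, of length $\mu>0$, such that all the positions in $b^kI$ lie in terms with $L$ digits.

By Lemma~\ref{lem:prefix}, $x[p+L]=x[p]$ for all but $o(b^k)$ of the positions $p$ in those terms.
Hence $x[p+k]=x[p+k-L]$ for all but $o(b^k)$ positions $p\in b^kI$. At such a position, the word of length $k$ determines the word of length $k+1$.
Let $V_k$ and $V_{k+1}$ be the numbers of distinct words of these two lengths that occur at positions in $b^kI$. We have shown that
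\[
V_{k+1}\le V_k+o(b^k).
\]
On the other hand, strong Poisson genericity applied to $I$ and to $I/b$ gives
\[
V_k\sim(1-e^{-\mu})\,b^k,\qquad V_{k+1}\sim b\,(1-e^{-\mu/b})\,b^k .
\]
This is a contradiction, because $b(1-e^{-\mu/b})>1-e^{-\mu}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classical}}

In a $\lambda$-Poisson generic sequence, $(1-e^{-\lambda}+o(1))b^k$ distinct words of length $k$ occur at positions up to $\lambda b^k$.
For each of the two sequences we find a value of $\lambda$ for which there are too few.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
(a) Let $c=p/q$ and $a_n=\lfloor n^c\rfloor$. Since $a_{b^qn}=\lfloor b^pn^c\rfloor$, the expansion of $a_n$ is a prefix of the expansion of $a_{b^qn}$.
The first $\lambda b^k$ positions hold $(1+o(1))\lambda b^k/(ck)$ terms, and almost all of these have $(c+o(1))k$ digits.
When $b^q$ divides $n$, such a term $a_n$ has at least $(c-1+o(1))k$ positions whose word of length $k$ has already occurred in $a_{n/b^q}$.
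So the number of distinct words is at most
\[
(1-\theta+o(1))\,\lambda b^k,\qquad\text{where }\theta=b^{-q}(1-1/c)>0 .
\]
For $\lambda<2\theta$ we have $(1-\theta)\lambda<\lambda-\lambda^2/2<1-e^{-\lambda}$, so the sequence is not $\lambda$-Poisson generic.

(b) Take $\lambda=1/\ln b$. By the prime number theorem, the primes with at most $k$ digits occupy $(\lambda+o(1))b^k$ positions, and those with fewer than $k$ digits occupy $(\lambda/b+o(1))b^k$ positions.
By Lemma~\ref{lem:prefix}, at all but $o(b^k)$ of the positions inside the $k$-digit primes, the word of length $k$ is a cyclic rotation of the prime in which it starts.
Rotation multiplies an integer by a power of $b$ modulo $b^k-1$, and for $k\ge2$ at most one $k$-digit prime divides $b^k-1$.
So these words are coprime to $b^k-1$, with at most $k$ exceptions. The number of distinct words is therefore at most
\[
\phi(b^k-1)+(\lambda/b+o(1))\,b^k,
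\]
where $\phi$ is Euler's function.
Let $k=m!$. Every prime up to $m$ that does not divide $b$ divides $b^k-1$, so $\phi(b^k-1)=o(b^k)$ as $m\to\infty$.
Finally, $(1-e^{-t})/t$ decreases with $t$ and exceeds $0.52$ at $t=1/\ln2$. Hence $\lambda/b\le\lambda/2<1-e^{-\lambda}$, and the sequence is not $\lambda$-Poisson generic.
\end{proof}

\end{document}
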